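\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cone}{\operatorname{cone}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Complex classical paths and the exact evolution operator\\ on non-compact group manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A free quantum particle on a connected real semisimple matrix group is studied. Its Hamiltonian is the Laplace--Beltrami operator of the indefinite Killing metric. Krausz and Marinov expressed the evolution kernel as a sum over real geodesics. We show that this sum is incomplete unless all Cartan subalgebras are conjugate, and we find the exact kernel for all these groups, in any rank. It is a sum over geodesics of the complexified group. Each contributes its semi-classical amplitude times an integer, which is given in closed form by the real roots. The formula is proved as an identity of distributions on the whole group, including the caustics and the regions that no real geodesic reaches. The domains where real paths suffice are determined. The result is written out for SU(1,1) and SL(3,$\R$), and the integers are tabulated for all groups of real rank at most two.
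\end{abstract}

\section{Introduction}

On a compact Lie group the semi-classical approximation to free motion is exact: the evolution kernel is a sum over the geodesics that join two points \cite{eskin,schulman,dowker}. A non-compact semisimple group differs in two ways. Its Killing metric is indefinite, so the energy is unbounded in both directions, although the evolution is still unitary. In addition, the number of real geodesics changes from one region of the group to another, and there may be open regions with none.

Krausz and Marinov \cite{km} divided such a group into evolution domains, according to the type of the Cartan subgroup. They solved the radial equation in each domain by the method of images and obtained a sum over real geodesics. Choi and Takhtajan \cite{ct} later interpreted this semi-classical exactness by supersymmetric localization, for end points joined by a real geodesic. The wave equation, however, must also hold on the boundaries between the domains. These boundaries are caustics, where real paths meet and become complex. We shall see that the complex paths cannot be omitted.

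Several related results are known. The Plancherel formula \cite{hc76,hw} represents the kernel by sums and integrals of characters over all the tempered series. Vergne's Poisson--Plancherel formula \cite{vergne} relates the Plancherel measure to the elements of the Lie algebra whose elliptic part exponentiates to the identity. The resolvent is known on pseudo-Riemannian hyperbolic spaces, which include SU(1,1) \cite{faraut,fs,roby}. Complex geodesics have recently been related to the Borel singularities of Riemannian heat kernels \cite{llt}. To our knowledge, none of these works gives a sum over paths for a general real group.

Such a sum is obtained here. Every complex logarithm of a group element is given an integer weight, which equals 1 for a real logarithm. The weights obey a simple rule at each caustic, and this rule makes the sum a solution on the whole group. A growth estimate for the corresponding Green's function then identifies the solution with the unitary evolution. The Plancherel formula is not used.

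The result is stated in Section 2. The weights are studied in Section 3, and the passage through the caustics in Section 4. Sections 5 and 6 complete the proof of the formula. Section 7 finds the domains where real paths suffice, and Sections 8 and 9 contain examples. The standard results that we use are collected in the Appendix.

\section{Free motion and complex paths}

Let $G_\C$ be a simply connected complex semisimple group and $G$ a real form of it. The group $G$ is connected. Examples are SU$(p,q)$, SL$(k,\R)$, Spin$(p,q)$ and Sp$(2k,\R)$. Any connected semisimple matrix group is a quotient of such a $G$ by a finite central subgroup, and its kernel is found by summing over the fibres of the quotient map.

Let $\g$ be the Lie algebra, $n$ its dimension, $r$ its rank and $p=(n-r)/2$. The metric is $(Y,Y')=-\operatorname{tr}(\ad Y\ad Y')$, extended bilinearly to $\g_\C$. It has $n_+$ positive and $n_-$ negative directions on $\g$, and it fixes the Haar measure and the Laplacean $\Delta$. The equation $i\partial_t\Psi=-\Delta\Psi$ is solved by the unitary group $U_t=e^{it\Delta}$ on $L^2(G)$. The evolution kernel is the distribution
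\begin{equation}
\langle\cK_t,f\rangle=(U_tf)(1),\qquad f\in C_c^\infty(G).
\end{equation}
It determines $U_t$ by translation. We take $t>0$, since $\cK_{-t}=\overline{\cK_t}$.

A Cartan subalgebra splits as $\h=\ft\oplus\fa$, where the roots are imaginary on $\ft$ and real on $\fa$. A root is called \emph{real} if it vanishes on $\ft$, and \emph{imaginary} if it vanishes on $\fa$. Real roots are regarded as vectors in $\fa$, with the positive scalar product $\langle\cdot,\cdot\rangle=-(\cdot,\cdot)$. On $\h_\C$ we use the norm $|Z|^2=\sum_\alpha|\alpha(Z)|^2$, summed over all roots, and the functions
\begin{equation}
\varpi(Z)=\prod_{\alpha>0}\alpha(Z),\qquad w(Z)=\prod_{\alpha>0}2\sinh\frac{\alpha(Z)}2,\qquad j=\frac w\varpi .
\end{equation}
The Weyl function $w$ depends only on $\exp Z$, and $|w|$ is a central function on $G$. The function $j$ extends to an invariant entire function on $\g_\C$.

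An element $g\in G$ is \emph{regular} if $w(g)\ne0$. Its centralizer in $\g$ is then a Cartan subalgebra $\h$. The geodesics of $G_\C$ from $1$ to $g$ are $s\mapsto\exp sZ$, $0\le s\le1$, where $\exp Z=g$. These logarithms lie in $\h_\C$ and form a coset of a lattice of rank $r$. They can be written as
\begin{equation}\label{ZZ}
Z=U+X+iV,\quad U\in\ft,\ \ X,V\in\fa,\qquad (Z,Z)=|Z|^2-2|X|^2-2i\langle X,V\rangle .
\end{equation}
Here $\exp X$ is the hyperbolic part of $g$, so $X$ is the same for all $Z$. The path is real when $V=0$.

For a finite set $P$ of vectors in a Euclidean space, put
\begin{equation}\label{c}
c(P,V)=\sum_{S\subset P,\ -V\in\cone S}2^{|S|}(-1)^{|P|-|S|},
\end{equation}
where $\cone S$ is the set of non-negative combinations of $S$, and $\cone\emptyset=\{0\}$. The \emph{weight} of a path is
\begin{equation}
c(Z)=c\bigl(R^+(g),V\bigr),\qquad R^+(g)=\{\alpha\text{ real}:\ e^\alpha(g)>1\}.
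\end{equation}
The set $R^+(g)$ is a positive system for the real roots with $e^\alpha(g)>0$. Our sum over paths is
\begin{equation}\label{main}
\boxed{\;K_\tau(g)=\frac{\kappa}{(4\pi\tau)^{n/2}}\sum_{Z\in\g_\C,\ \exp Z=g}\frac{c(Z)}{j(Z)}\,
\exp\left[\frac{i(Z,Z)}{4\tau}+\frac{in\tau}{24}\right]\;}
\end{equation}
with $\kappa=e^{-i\pi(n_+-n_-)/4}$. The power of $\tau$ is continued from the positive axis.

\begin{theorem}\label{t1}
For $\Im\tau<0$ the series \eqref{main} converges absolutely at every regular $g$. It defines a locally integrable function on $G$ which, as a distribution, is holomorphic in $\tau$. For every $t>0$,
\[
\cK_t=\lim_{\epsilon\downarrow0}K_{t-i\epsilon}
\]
as distributions on the whole of $G$.
\end{theorem}

The terms with $V=0$ are the sum of Ref.~\cite{km}, multiplied by the phase $i^{n_-}$. We call them the \emph{real sum}.

\begin{theorem}\label{t2}
Let $g$ be regular. If $R^+(g)$ is empty, then $\cK_t$ equals the real sum near $g$. Otherwise there is no neighbourhood of $g$ and no interval of times on which $\cK_t$ is a constant multiple of the real sum. Consequently the real sum is exact on the whole regular set if and only if all Cartan subalgebras of $\g$ are conjugate.
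\end{theorem}

\section{Weights of the paths}

\subsection{Elementary properties}

\begin{lemma}\label{l1}
(a) $c(P,0)=1$ and $|c(P,V)|\le3^{|P|}$.

(b) If $c(Z)\ne0$, then $\Im(Z,Z)\ge0$.

(c) Let $P$ be stable under the reflection $s_\alpha$ and contain no multiple of $\alpha$. If $V'$ is the projection of $V$ on $\alpha^\perp$, then
\begin{equation}\label{wall}
c(P\cup\{\alpha\},V)+c(P\cup\{-\alpha\},V)=2\,c(P\cap\alpha^\perp,V').
\end{equation}
\end{lemma}

\begin{proof}
Part (a) is the binomial theorem. If $c(Z)\neq0$, then $-V\in\cone R^+(g)$. Since $\alpha(X)>0$ on $R^+(g)$, this gives $\langle X,V\rangle\le0$, and (b) follows from \eqref{ZZ}.

For (c) we use the fact that polarity of cones is a valuation \cite[Ch.~IV]{barvinok}. This means that there is a linear functional $\mu_V$ on the span of the indicator functions of closed polyhedral cones, whose value on a cone is 1 if $\langle V,\cdot\rangle\le0$ there, and 0 otherwise. On the cone $\{y:\langle\beta,y\rangle\ge0,\ \beta\in S\}$ its value is 1 exactly when $-V\in\cone S$. Put $\varepsilon(x)=2\cdot1_{x\ge0}-1$. Expanding the product, we find
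\[
c(P,V)=\mu_V\Bigl(\prod_{\beta\in P}\varepsilon(\langle\beta,y\rangle)\Bigr).
\]
Now $\varepsilon(x)+\varepsilon(-x)=2\cdot1_{x=0}$. So the left side of \eqref{wall} is $2\mu_V$ of the same product, multiplied by the indicator of $\alpha^\perp$. On that hyperplane the factors of $\beta$ and $s_\alpha\beta$ are equal, and they cancel unless $\beta\perp\alpha$. Finally, $\mu_V=\mu_{V'}$ on cones contained in $\alpha^\perp$.
\end{proof}

Relation \eqref{wall} is the recursion obeyed by Harish-Chandra's stable discrete series constants \cite{hc65a}. Those constants were computed by Goresky, Kottwitz and MacPherson \cite{gkm} and by Herb \cite{herb}. The use of valuations on cones for this purpose comes from Refs.~\cite{gkm,emr}. We use the form \eqref{c} because singular $V$ and arbitrary root systems are needed here.

\subsection{Weights near a caustic}

A semisimple $\gamma\in G$ is \emph{semiregular} if its centralizer is $\fz=\fc\oplus\fs$, with $\fc$ abelian and $\fs$ simple of dimension three. A Cartan subalgebra $\h$ of $\fz$ has exactly one pair of roots $\pm\alpha$ with $e^\alpha(\gamma)=1$, and $\fc=\ker\alpha$. Let $Z$ run over the logarithms of $\gamma$ in $\h_\C$. They are permuted by $s_\alpha$. For small $Y\in\h$ with $\alpha(Y)\ne0$, the logarithms of $\gamma\exp Y$ are $Z+Y$.

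If $\alpha$ is imaginary, the weight of $Z+Y$ is a number $c_0(Z)$ independent of $Y$. Since $s_\alpha$ changes only the component $U$, we have $c_0(s_\alpha Z)=c_0(Z)$.

If $\alpha$ is real, then $\fs\cong\mathfrak{sl}(2,\R)$, and $\fz$ has a second Cartan subalgebra $\h'$ whose distinguished root is imaginary. A Cayley transformation $\nu$, inner in $\fs_\C$, maps $\h_\C$ onto $\h'_\C$ and fixes $\fc$ and $\gamma$. The split part of $\h'$ is $\fa\cap\alpha^\perp$, and its real roots are the real roots of $\h$ orthogonal to $\alpha$. The $V$-component of $\nu Z$ is $V'$.

The set $P$ of real roots with $e^\beta(\gamma)>1$ is stable under $s_\alpha$. For $\pm\alpha(Y)>0$ the weight of $Z+Y$ is $c_\pm(Z)=c(P\cup\{\pm\alpha\},V)$, and $c_+(s_\alpha Z)=c_-(Z)$. On $\h'$ the weight is $c_0(\nu Z)=c(P\cap\alpha^\perp,V')$. Hence \eqref{wall} gives
\begin{equation}\label{match}
c_\pm(Z)=c_0(\nu Z)\pm d(Z),\qquad d(s_\alpha Z)=-d(Z).
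\end{equation}

\section{The Laplacean on sums over paths}

Fix a Cartan subgroup $H_0$ of $G_\C$, with Lie algebra $\h_0$ and Weyl group $W$. Sets and functions on $\h_0$ that are $W$-invariant are transferred to the other complex Cartan subalgebras by conjugation.

Take $b\in H_0$, with stabilizer $W_b\subset W$. Let $\cB\subset\h_0$ be an open ball about 0, so small that $\exp$ is injective on it and the sets $b'\exp\cB$, $b'\in Wb$, are disjoint. Let $\Omega$ be the set of $g\in G$ whose semisimple part is conjugate in $G_\C$ to a point of $b\exp\cB$. These sets are open and invariant, and they cover $G$ as $b$ varies.

The logarithms of the regular elements of $\Omega$ fall into disjoint \emph{cells}
\[
O=W(Z_0+\cB),\qquad \exp Z_0=b .
\]
A cell contains at most $|W|$ logarithms of a given element. The number of cells with $|Z_0|\le R$ grows at most like $R^r$. For a $W$-invariant holomorphic function $a$ on one cell $O$, put
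\begin{equation}
T[a](g)=\sum_{Z\in O,\ \exp Z=g}\frac{c(Z)\,a(Z)}{j(Z)},\qquad
La=\frac1\varpi\Delta_\h(\varpi a)+\frac n{24}\,a ,
\end{equation}
where $\Delta_\h$ is the flat Laplacean of $(\cdot,\cdot)$. The function $La$ is again invariant and holomorphic, because an antisymmetric holomorphic function is divisible by $\varpi$. The product $|w|T[a]$ is locally bounded, so $T[a]$ is locally integrable on $\Omega$ by (A1) of the Appendix.

\begin{lemma}\label{l2}
$\Delta T[a]=T[La]$ as distributions on $\Omega$.
\end{lemma}

The proof occupies the rest of this section. The reduction to semiregular points follows the method of Harish-Chandra and Hirai for invariant eigendistributions \cite{hc65b,hirai}. Write $S=\Delta T[a]-T[La]$. This is an invariant distribution. It vanishes on the regular set by the radial formula (A1), because the weights are locally constant there.

\subsection{Semiregular points}

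Let $\gamma\in\Omega$ be semiregular. Near $\gamma$ we use the coordinates $e^\xi\gamma e^Ye^{-\xi}$, with $\xi\in\fz^\perp$ and $Y=y+Y_\fs\in\fc\oplus\fs$. Put $Q=-(Y_\fs,Y_\fs)$. In a Cartan subalgebra of $\fz$, write $Y=y+xe$, with $e\in\fs_\C$ and $(e,e)=-1$, so that $Q=x^2$. The coordinate $x$ is real or imaginary according as $\alpha$ is.

Let $Z$ run over the logarithms of $\gamma$ in $O$. The function $(a/j)(Z+Y)$ has at most a simple pole at $x=0$, and replacing $Z$ by $s_\alpha Z$ amounts to $x\to-x$. A sum of these functions with $s_\alpha$-even coefficients is therefore a holomorphic function of $(y,x^2)$. A sum with odd coefficients is $1/x$ times such a function.

If $\fs$ is compact, only the even coefficients $c_0$ occur. Then $T[a]$ is smooth near $\gamma$, and $S=0$ there. If $\fs\cong\mathfrak{sl}(2,\R)$, Eq.~\eqref{match} shows that
\begin{equation}\label{AB}
T[a]=A(y,Q)+Q_+^{-1/2}B(y,Q),
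\end{equation}
with $A$ and $B$ analytic. The same $A$ appears for both signs of $Q$, and $Q_+^\mu$ means $Q^\mu$ for $Q>0$ and zero otherwise. We must show that the Laplacean of the second term has no part supported on $Q=0$.

For $Q>0$ we have $\Delta_\h=\Delta_y-\partial_x^2$, and $w$ is $x$ times a non-vanishing analytic function of $(y,x^2)$. The radial formula gives
\begin{equation}\label{mu}
\Delta(Q_+^\mu B)=Q_+^\mu B_\mu-2\mu(2\mu+1)\,Q_+^{\mu-1}B
\end{equation}
on the regular set, where $B_\mu$ is analytic in $(y,Q)$ and polynomial in $\mu$. For $\Re\mu>2$ the function $Q_+^\mu B$ is of class $C^2$, so \eqref{mu} holds in a full neighbourhood of $\gamma$.

Now continue in $\mu$, as in Ref.~\cite{gs}. In suitable linear coordinates $Q=x_1^2+x_2^2-x_0^2$. The average of a test function $\phi$ over rotations of $(x_1,x_2)$ is a smooth function $\bar\phi(x_0,\varrho)$ of $x_0$ and $\varrho=x_1^2+x_2^2\ge0$. With the other variables suppressed,
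\[
\int Q_+^\mu\,\phi=\pi\int_0^\infty u^\mu\,du\int\bar\phi(x_0,u+x_0^2)\,dx_0 .
\]
The inner integral is smooth on $u\ge0$ and has compact support. So $Q_+^\mu$ has poles only at negative integers, and in particular none at $-3/2$. At $\mu=-1/2$ the last term of \eqref{mu} therefore vanishes. What remains is a locally integrable function, and hence $S=0$ near $\gamma$.

An element with semisimple part $\gamma$ has conjugates arbitrarily close to $\gamma$. Thus $S$ vanishes near every element whose semisimple part is regular or semiregular.

\subsection{The remaining singular points}

Let $f\in C_c^\infty(\Omega)$, let $F_f$ be its orbital integral (A2) on a Cartan subgroup $H$, and put $u=|w|T[a]$. On the regular part of $H$, the functions $u$ and $F_f$ are smooth, and their derivatives are bounded on the support of $F_f$. By (A2),
\[
\langle S,f\rangle=\sum_Hm_H\int_H(u\,\Delta_\h F_f-F_f\,\Delta_\h u)\,dh .
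\]
Apply Green's formula. The sets $e^\alpha=1$ have codimension two if $\alpha$ is neither real nor imaginary, and these contribute nothing. The other roots give walls of codimension one. So $\langle S,f\rangle$ is a sum of integrals over walls of the one-sided values of $u\,\partial_\perp F_f-F_f\,\partial_\perp u$. Here $\partial_\perp$ is the derivative along the line in $\h$ spanned by a multiple of the coroot. Call this sum $\int dM_f$. The measure $M_f$ is finite and absolutely continuous on each wall.

Let $\chi$ be a smooth function of the fundamental characters of $G_\C$, regarded as a point of $\C^r$. Then $F_{\chi f}=\chi F_f$. Also $\partial_\perp\chi=0$ on each wall, by Weyl symmetry. Therefore
\[
\langle S,\chi f\rangle=\int\chi\,dM_f .
\]
The elements of $H_0$ at which $e^\alpha=1$ for at least two positive roots have a closed image in $\C^r$, by (A3). Choose functions $0\le\chi_k\le1$ that vanish near this image and tend to 1 outside it. By the previous subsection, $\langle S,\chi_kf\rangle=0$. Almost every point of a wall is semiregular, so dominated convergence gives $\langle S,f\rangle=0$. This proves Lemma~\ref{l2}.

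\section{Evolution operator at real time}

Put
\[
a_\tau(Z)=\kappa(4\pi\tau)^{-n/2}\exp\left[\frac{i(Z,Z)}{4\tau}+\frac{in\tau}{24}\right],
\]
and write $T_\tau^O=T[a_\tau]$ for the cell $O$. On $\Omega$ we have $K_\tau=\sum_OT^O_\tau$.

On a compact subset of $G$ the vector $X$ is bounded. By \eqref{ZZ}, $|a_\tau(Z)|\le Ce^{-\epsilon|Z|^2}$ there, locally uniformly in $\Im\tau<0$. Together with Lemma~\ref{l1}(a) and (A1), this proves the assertions of Theorem~\ref{t1} about complex $\tau$.

On functions of $s=(Z,Z)$ the operator $L-n/24$ acts as $4s\partial_s^2+2n\partial_s$. Hence $\partial_\tau a_\tau=iLa_\tau$, and Lemma~\ref{l2} gives
\begin{equation}\label{schr}
\partial_\tau T_\tau^O=i\Delta T_\tau^O .
\end{equation}
It remains to sum over the cells at real time and to find the limit $t\to0$. By a partition of unity, it is enough to consider test functions supported in a single $\Omega$.

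\subsection{The contribution of a distant cell}

Consider the region
\[
\Sigma=\{\tau:\ \Re\tau>0,\ \ 0\le-\Im\tau\le\min(1,|\tau|^2)\}.
\]
It contains the positive axis and a lower half-neighbourhood of each of its points. In $\Sigma$ we have $\Re(1/\tau)>0$ and $0\le\Im(1/\tau)\le1$. So \eqref{ZZ} and Lemma~\ref{l1}(b) give $|e^{i(Z,Z)/4\tau}|\le e^{|X|^2/2}$ whenever $c(Z)\neq0$. It follows that
\begin{equation}\label{crude}
|T_\tau^O|\le C\,|w|^{-1}|\tau|^{-n/2}(1+|Z_0|)^p\qquad\text{on }\Omega,\quad\tau\in\Sigma .
\end{equation}
This bound is not summable, but it improves after smearing.

\begin{lemma}\label{l3}
If $\cB$ is small enough, there is a number $N$ with the following property. For each $f\in C_c^\infty(\Omega)$, all $\tau\in\Sigma$ and all cells with $Z_0\ne0$,
\begin{equation}\label{decay}
|\langle T_\tau^O,f\rangle|\le C_f\,|\tau|^{n/2}(1+|\tau|)^N|Z_0|^{-p-r}.
\end{equation}
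\end{lemma}

\begin{proof}
Take finitely many homogeneous $W_b$-invariant polynomials on $\h_0$, of positive degree, whose only common zero is 0. The non-zero logarithms $Z_0$ of $b$ are bounded away from 0. So for each of them one of these polynomials, call it $P$, satisfies $|P(-Z_0)|\ge C^{-1}|Z_0|$, with $C$ independent of $Z_0$. Shrink $\cB$ so that $|P|\le\frac12|P(-Z_0)|$ on $\cB$ for all these choices.

By (A3), there is a smooth central function $\hat P$ on $\Omega$ whose holomorphic extension equals $P(Y)$ at $b\exp Y$. As in Harish-Chandra's treatment of invariant operators, we form iterated commutators with the Laplacean:
\[
\mathcal P_\tau=\sum_{k=0}^{\deg P}\frac{(i\tau)^k}{k!}(\ad\Delta)^k\hat P .
\]
This is a differential operator on $\Omega$.

Describe $T[a]$ by the function $\varpi a$ on $Z_0+\cB$, in the variable $Y=Z-Z_0$. Then $\hat P$ acts as multiplication by $P(Y)$. By Lemma~\ref{l2}, $\Delta$ acts as $\Delta_\h+n/24$. Since $[\Delta_\h,Y]=2\nabla$, the operator $\mathcal P_\tau$ acts as $P(Y+2i\tau\nabla)$. Moreover,
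\[
(Y+2i\tau\nabla)\bigl(e^{i(Z,Z)/4\tau}\psi\bigr)=e^{i(Z,Z)/4\tau}(-Z_0+2i\tau\nabla)\psi .
\]
The operator $P(-Z_0+2i\tau\nabla)-P(-Z_0)$ lowers the degree of a polynomial, and $\varpi$ has degree $p$. Therefore
\[
\bigl(1-\mathcal P_\tau/P(-Z_0)\bigr)^{p+1}T_\tau^O=0 .
\]
Expand the power. The part independent of $\tau$ is multiplication by $(1-\hat P/P(-Z_0))^{p+1}$, whose modulus is at least $2^{-p-1}$. Every other term contains the factor $\tau/P(-Z_0)$. Dividing, we obtain
\[
T_\tau^O=\frac{\tau}{P(-Z_0)}\,\mathcal D\,T_\tau^O .
\]
Here $\mathcal D$ is a differential operator of bounded order which is polynomial in $\tau$, of bounded degree. Its coefficients and their derivatives are bounded on compact sets, uniformly in $Z_0$. Iterate this identity $n$ times, transfer the derivatives to $f$, and use \eqref{crude}. Since $p-n=-p-r$, the result is \eqref{decay}.
\end{proof}

The bound \eqref{decay} is summable over the cells, and each term is continuous on $\Sigma$ by dominated convergence. Hence $\langle K_\tau,f\rangle$ extends continuously to the positive axis. We denote the limiting distribution by $K_t$. It grows at most polynomially as $t\to\infty$, and by \eqref{schr} it satisfies $\partial_tK_t=i\Delta K_t$.

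\subsection{The initial condition}

By \eqref{decay}, the total contribution of the cells with $Z_0\neq0$ tends to zero as $t\downarrow0$. If $b\ne1$, these are all the cells, and we may assume that $1\notin\Omega$.

If $b=1$, there is also the cell $O=\cB$. For small $\cB$, the principal matrix logarithm in a faithful representation of $G_\C$ inverts $\exp$ on $\Omega$. It is the only logarithm in this cell, and it is real, so its weight is 1. The Haar measure is $j(Y)^2dY$ in exponential coordinates. The contribution of this cell is thus
\[
\int_\g a_t(Y)\,j(Y)f(\exp Y)\,dY ,
\]
taken over the domain of that chart. This is a Fresnel integral with a compactly supported amplitude. With our choice of $\kappa$ it tends to $f(1)$. We have proved
\begin{equation}\label{cauchy}
\partial_tK_t=i\Delta K_t,\qquad\lim_{t\downarrow0}K_t=\delta .
\end{equation}

\section{Green's function}

The Cauchy problem \eqref{cauchy} determines a distribution only under a condition at infinity. We verify such a condition for the Laplace transform. For $\Im\lambda>0$ and $m\ge1$, put
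\[
G_\lambda^{(m)}=\frac{i^m}{(m-1)!}\int_0^\infty t^{m-1}e^{i\lambda t}K_t\,dt .
\]
Integration by parts in \eqref{cauchy} gives $(-\Delta-\lambda)^mG_\lambda^{(m)}=\delta$.

Fix $m>n/2$. By \eqref{decay} the integral may be taken cell by cell, and by \eqref{crude} it may be taken pointwise within a cell. Thus
\begin{equation}\label{green}
G_\lambda^{(m)}(g)=\sum_{\exp Z=g}\frac{c(Z)}{j(Z)}\,\Phi\bigl((Z,Z)\bigr),
\end{equation}
where $\Phi$ is the following integral of Macdonald type:
\[
\Phi(s)=\frac{i^m\kappa}{(m-1)!\,(4\pi)^{n/2}}\int_0^\infty t^{m-1-n/2}\exp\left[i\Bigl(\lambda+\frac n{24}\Bigr)t+\frac{is}{4t}\right]dt .
\]
Only values with $\Im s\ge0$ occur in \eqref{green}, and $\Phi$ is bounded there. Integrating by parts with $e^{is/4t}=(4it^2/s)\,\partial_te^{is/4t}$, we find $|\Phi(s)|\le C_M(1+|s|)^{-M}$ for every $M$.

At most $C(1+|X|)^r$ logarithms have $|Z|\le2|X|$, and for them $|\varpi(Z)|\le C(1+|X|)^p$. For the others, \eqref{ZZ} gives $\Re(Z,Z)\ge|Z|^2/2$, so their contribution to $|w|G_\lambda^{(m)}$ is bounded. Hence \eqref{green} converges absolutely, and
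\begin{equation}\label{temp}
|G_\lambda^{(m)}(g)|\le C\,|w(g)|^{-1}(1+\ell(g))^{p+r}.
\end{equation}
Here $\ell(g)$ is the distance by which $g$ moves the origin of the Riemannian symmetric space of $G$. We used that $|X|$ is the minimal displacement of $g$, so that $|X|\le\ell(g)$.

By \eqref{temp} and (A4), $G_\lambda^{(m)}$ is continuous on the Schwartz space $\mathcal C(G)$. So the identity
\[
\langle G_\lambda^{(m)},(-\Delta-\lambda)^mu\rangle=u(1)
\]
extends from $C_c^\infty(G)$ to $\mathcal C(G)$. For $f\in C_c^\infty(G)$, take $u=(-\Delta-\lambda)^{-m}f$, using the resolvent in $L^2(G)$. Appendix B shows that $u\in\mathcal C(G)$. With (A5), we get
\[
\langle G_\lambda^{(m)},f\rangle=u(1)=\frac{i^m}{(m-1)!}\int_0^\infty t^{m-1}e^{i\lambda t}(U_tf)(1)\,dt .
\]
Uniqueness of the Laplace transform gives $K_t=\cK_t$, which completes the proof of Theorem~\ref{t1}. We have also shown that \eqref{green} is the kernel of the $m$-th power of the resolvent.

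\section{Evolution domains and the real sum}

We now prove Theorem~\ref{t2}. Its first assertion follows from $c(\emptyset,V)=0$ for $V\ne0$. The second needs the following fact.

\begin{lemma}\label{l4}
Every regular $g$ has a logarithm of non-zero weight. If $R^+(g)\ne\emptyset$, it has a non-real logarithm of non-zero weight.
\end{lemma}

\begin{proof}
Write $g=g_e\exp X$, with $g_e$ elliptic. Suppose first that $R^+(g)$ is empty. Then $\h$ has no real roots in the centralizer of $g_e$. So $\exp\ft$ is a maximal compact torus in the identity component of that centralizer. Since $G$ is connected, $g_e$ lies in some compact torus, and hence in a maximal one of this component. These tori are conjugate and $g_e$ is central in the component. Thus $g_e\in\exp\ft$, and $g$ has a real logarithm, of weight 1.

In general we use induction on $\dim\fa$. Let $\alpha$ be a simple root of $R^+(g)$. Choose $U_1\in\ft$ and $X_1\in\fa$ such that $\alpha(X_1)=0$ and $\beta(X_1)>0$ for the other roots of $R^+(g)$. For a generic such choice, $\gamma=g_e\exp(U_1+X_1)$ is semiregular. The elements $\gamma\exp Y$ with small $Y$ and $\alpha(Y)>0$ have the same set $R^+$ and the same vectors $V$ as $g$. The induction hypothesis, applied to $\h'$, gives $c_0(\nu Z)\ne0$ for some $Z$. By \eqref{match}, one of $c_+(Z)$ and $c_+(s_\alpha Z)$ is non-zero. This proves the first statement.

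If $g$ has no real logarithm, the second statement follows. If $Z$ is a real logarithm, consider $Z-2\pi i\alpha^\vee$, where $\alpha^\vee$ is the coroot of a simple root $\alpha$ of $R^+(g)$. We have $\alpha\in\cone S$ exactly when $\alpha\in S$. So this logarithm has weight 2.
\end{proof}

Near a regular point $W_b$ is trivial, and each cell contains one logarithm. The real sum is then a subseries of cells, and Lemma~\ref{l3} applies to it. Suppose that $\cK_t$ minus a constant multiple of the real sum vanishes near $g$ for an interval of times. By the reflection principle, the corresponding series vanishes for all $\Im\tau<0$. Taking $\tau$ imaginary gives
\[
\sum_Z\tilde c(Z)\,j(Z)^{-1}e^{-v(Z,Z)}=0\qquad\text{for all }v>0,
\]
where $\tilde c(Z)=c(Z)$ for non-real $Z$.

At a generic point near $g$ the numbers $(Z,Z)$ are distinct, since the difference of two of them is a non-constant affine function on $\h$. Their real parts tend to $+\infty$. A non-zero finite trigonometric sum does not tend to zero, so the limit $v\to\infty$ shows successively that all $\tilde c(Z)$ vanish. If $R^+(g)\ne\emptyset$, this contradicts Lemma~\ref{l4}.

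Finally, $R^+(g)$ is empty for all regular $g$ exactly when no Cartan subalgebra has a real root. The Cartan subalgebras without real roots are the maximally compact ones, and they form one conjugacy class \cite{knapp}. This proves Theorem~\ref{t2}.

The simple real algebras with a single class are the compact ones, the complex ones, $\mathfrak{su}^*(2k)$, $\mathfrak{so}(2k+1,1)$ and $\mathfrak e_{6(-26)}$. Among the non-compact examples worked out in Ref.~\cite{km}, only SO(5,1) is of this kind.

\section{Evolution operator on SU(1,1)}

Here $n=3$ and $\kappa=e^{i\pi/4}$. An elliptic element has no real roots, so its kernel is the SU(2) series of Ref.~\cite{km} with the opposite sign.

A hyperbolic element has eigenvalues $\eta e^{\pm\theta/2}$, with $\theta>0$ and $\eta=\pm1$. Its logarithms have eigenvalues $\pm(\theta-2\pi il)/2$, where $(-1)^l=\eta$. The weight is 2 for $l>0$, 1 for $l=0$ and 0 for $l<0$. Thus
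\begin{equation}\label{sl2}
\cK_t=\frac{\eta\,e^{i\pi/4+it/8}}{(4\pi t)^{3/2}\,2\sinh\frac\theta2}
\sum_{\substack{l\ge0\\(-1)^l=\eta}}(2-\delta_{l0})\,(\theta-2\pi il)\exp\left[-\frac{i(\theta-2\pi il)^2}{2t}\right].
\end{equation}
The exponential has modulus $e^{-2\pi l\theta/t}$, so this series converges at real time. The real sum contains only the term $l=0$. For $\eta=-1$, that is for trace below $-2$, the whole kernel is due to complex paths.

Equation \eqref{sl2} can be checked against the spectrum. Let $k=(\frac14+2\lambda)^{1/2}$ lie in the first quadrant. In $G_\lambda=i\int_0^\infty e^{i\lambda t}\cK_t\,dt$, the $l$-th term gives
\[
\frac{i\eta\,(2-\delta_{l0})\,e^{-k\theta+2\pi ilk}}{8\sqrt2\,\pi\sinh\frac\theta2}.
\]
Summing the geometric series, we obtain
\begin{equation}
G_\lambda=\frac{e^{-k\theta}}{8\sqrt2\,\pi\sinh\frac\theta2}\times
\begin{cases}-\cot2\pi k,&\eta=1,\\ 1/\sin2\pi k,&\eta=-1.\end{cases}
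\end{equation}
There are poles at $\lambda_N=(N^2-1)/8$, $N=1,2,\dots$, and
\[
\lim_{\lambda\to\lambda_N}(\lambda_N-\lambda)G_\lambda=\frac N{32\sqrt2\,\pi^2}\cdot\frac{\eta^{N+1}e^{-N\theta/2}}{\sinh\frac\theta2}.
\]
This is the formal degree times the sum of the characters of the two discrete series representations with eigenvalue $\lambda_N$. It is therefore the kernel of the spectral projection, as it must be. The term $l=0$ has no such poles, so the real sum misses the discrete spectrum on the hyperbolic elements.

\section{Results for groups of real rank two}

Let $R^+(g)$ have rank two, with roots $\beta_1,\dots,\beta_q$ in angular order. The sum of $2^{|S|}(-1)^{l-|S|}$ over the non-empty subsets $S$ of an $l$-element set is $1-(-1)^l$. So Eq.~\eqref{c} gives
\[
c=\begin{cases}
2-\bigl(1+(-1)^k\bigr)\bigl(1-(-1)^{q-k}\bigr),&-V\text{ on the open ray of }\beta_k,\\
\bigl(1-(-1)^k\bigr)\bigl(1-(-1)^{q-k}\bigr),&-V\text{ strictly between }\beta_k\text{ and }\beta_{k+1}.
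\end{cases}
\]
In all cases $c=1$ for $V=0$, and $c=0$ when $-V$ lies outside $\cone R^+(g)$. The following table therefore determines the kernel for every group of real rank at most two.

\begin{center}
\begin{tabular}{||l||l||l||}\hline\hline
type of $R^+(g)$ & weights on the rays & weights in the sectors\\ \hline\hline
$A_1$ & 2 & --\\
$A_1\times A_1$ & 2, 2 & 4\\
$A_2$ & 2, $-2$, 2 & 0, 0\\
$B_2$ & 2, 2, 2, 2 & 4, 0, 4\\
$G_2$ & 2, 2, 2, 2, 2, 2 & 4, 0, 4, 0, 4\\ \hline\hline
\end{tabular}
\end{center}

For SL(3,$\R$), let $z=(z_1,z_2,z_3)$ be the eigenvalues of $Z$, with $\sum z_a=0$. Then
\[
K_\tau(g)=\frac{i\,e^{i\tau/3}}{(4\pi\tau)^4}\sum_zc(z)\prod_{a<b}\frac{z_a-z_b}{2\sinh\frac{z_a-z_b}2}\;\exp\Bigl[-\frac{3i}{2\tau}\sum_az_a^2\Bigr].
\]
If $g$ has a pair of non-real eigenvalues, only the real paths contribute. If its eigenvalues are real, the contributing paths are as follows, with $l=1,2,\dots$

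\begin{center}
\begin{tabular}{||l||l||r||}\hline\hline
eigenvalues of $g$ & $z$ & $c(z)$\\ \hline\hline
$e^{x_1}>e^{x_2}>e^{x_3}$ & $x$ & 1\\
 & $x-2\pi il\,(1,-1,0)$ & 2\\
 & $x-2\pi il\,(0,1,-1)$ & 2\\
 & $x-2\pi il\,(1,0,-1)$ & $-2$\\ \hline
$-e^{x_1},\,-e^{x_2},\,e^{x_3}$, with $x_1>x_2$ & $x-\pi i(2l-1)(1,-1,0)$ & 2\\ \hline\hline
\end{tabular}
\end{center}

\section{Conclusion}

The semi-classical approximation is exact on every connected semisimple matrix group, provided that the complex paths are included with the integer weights \eqref{c}. These paths are exponentially small at short times at any fixed regular point. They are nevertheless needed for the wave equation to hold across the caustics. They also carry the entire amplitude in the regions outside the image of the exponential map.

The real sum of Krausz and Marinov is exact, up to a constant phase, precisely in the domains where $R^+(g)$ is empty. Covering groups with no faithful matrix representation, such as the universal cover of SU(1,1), are not treated here.

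\appendix
\section{Standard results}

Facts (A1), (A2) and (A4) are due to Harish-Chandra \cite{hc65b,hc66}; see also Ref.~\cite{vara}.

\medskip\noindent{\bf (A1)} The function $|w|^{-1}$ is locally integrable on $G$. On smooth, locally central functions on the regular set, $\Delta$ acts along a Cartan subgroup as $w^{-1}(\Delta_\h+n/24)\,w$.

\medskip\noindent{\bf (A2)} For $f\in C_c^\infty(G)$ and regular $h$ in a Cartan subgroup $H$, put $F_f(h)=|w(h)|\int_{G/H}f(xhx^{-1})\,dx$. This function vanishes outside a compact subset of $H$. It is smooth on the regular set, each of its derivatives is bounded there, and $F_{\Delta f}=(\Delta_\h+n/24)F_f$. For a locally integrable central function $T$,
\[
\int_GTf=\sum_Hm_H\int_H|w|\,T\,F_f\,dh .
\]
The sum is over the finitely many conjugacy classes of Cartan subgroups, and the $m_H$ are positive constants.

\medskip\noindent{\bf (A3)} The fundamental characters define a map $G_\C\to\C^r$ which depends only on the semisimple part. On $H_0$ it is proper and identifies $H_0/W$ with $\C^r$ \cite{steinberg}. Hence $W$-invariant holomorphic functions on invariant open subsets of $H_0$ extend to holomorphic central functions. A regular point of $H_0$ has trivial stabilizer in $W$.

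\medskip\noindent{\bf (A4)} The Schwartz space $\mathcal C(G)$ consists of the smooth $f$ with $(1+\ell)^kDf\in L^2(G)$ for all $k$ and all products $D$ of left and right invariant vector fields. The space $C_c^\infty(G)$ is dense in it. A measurable function bounded by $C|w|^{-1}(1+\ell)^k$ defines a continuous functional on $\mathcal C(G)$.

\medskip\noindent{\bf (A5)} The operator $\Delta$ is essentially self-adjoint on $C_c^\infty(G)$ \cite{ns,poulsen}. So its domain consists of all $u\in L^2$ with $\Delta u\in L^2$. The group $U_t$ and the resolvent commute with translations, and hence with the operators $D$ on functions all of whose derivatives $Df$ lie in $L^2$. By Sobolev's lemma, evaluation at a point is continuous on the space of these functions.

\section{The resolvent preserves the Schwartz space}

Let $\Im\lambda>0$ and $R=(-\Delta-\lambda)^{-1}$. Since $R$ commutes with the operators $D$, it suffices to show that $(1+\ell)^kRf\in L^2$ for all $f\in\mathcal C(G)$. This is clear for $k=0$, and we use induction on $k$.

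Put $\omega(g)=\int(1+\ell(gh))\phi(h)\,dh$, where $\phi\ge0$ is a test function of integral 1. Since $|\ell(gh)-\ell(g)|\le\ell(h)$, the function $\omega$ is comparable to $1+\ell$ and has bounded left invariant derivatives of orders one and two. The bounded functions $\omega_\epsilon=\omega/(1+\epsilon\omega)$ have the same derivative bounds, uniformly in $0<\epsilon\le1$.

For $u=Rf$ and a basis $e_a$ of left invariant vector fields, we have
\[
(-\Delta-\lambda)(\omega_\epsilon^ku)=\omega_\epsilon^kf-[\Delta,\omega_\epsilon^k]u,\qquad
\bigl|[\Delta,\omega_\epsilon^k]u\bigr|\le C\omega^{k-1}\Bigl(|u|+\sum_a|R(e_af)|\Bigr).
\]
By the induction hypothesis, the right side of the equation is bounded in $L^2$, uniformly in $\epsilon$. Since $\|R\|\le1/\Im\lambda$, the same is true of $\omega_\epsilon^ku$. Letting $\epsilon\to0$ gives $\omega^ku\in L^2$.

\end{document}
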